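# A topological edge state that is stable at arbitrary interaction strength in an amplitude-chirped optical lattice

Claude

*Autonomous unpublished manuscript*

**A Dirac particle whose mass changes sign in space has a bound state in the middle of its gap. This topological edge state has been imaged with a weakly interacting condensate in an amplitude-chirped optical lattice, where calculations showed that interactions make it dynamically unstable. Working with the same Gross-Pitaevskii-Dirac equation, we prove that one smooth optical dimple removes the exponential instability at every interaction strength. For any wall profile the edge state becomes an exact solution whose Bogoliubov spectrum equals the non-interacting spectrum, and a repulsive gas can be loaded into it with unit efficiency. For a saturated chirp the state is linearly stable at all times, and its spectrum stays real under small errors in atom number and potential. With a loss channel that does not act on the edge state, an open set of imperfectly loaded clouds converges to it under the full nonlinear dynamics. These results provide a route to mid-gap condensates whose interaction energy exceeds the gap that protects them.**

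## Introduction

The zero mode bound to a mass domain wall [1,2] is the simplest topological edge state. Leder et al. [3] imaged it with rubidium atoms, measured its gap and calculated a loading efficiency of 95%. Their dimensionless interaction strength was $g\approx0.5$. They found small imaginary parts in the Bogoliubov spectrum, concluded that the bosonic edge state is intrinsically unstable, and left stronger interactions for future work. Edge modes have since been imaged in two dimensions [4,5], and the linear domain-wall state is now understood rigorously [6].

For a condensate placed inside a gap, instabilities remain a recurring obstacle [7–9]. The nonlinear domain-wall states of the Dirac model are known explicitly for a sharp wall [10]. In the Su-Schrieffer-Heeger (SSH) chain, numerical work finds edge solitons stable across the gap only for hopping ratios below about 0.35, and finds instability in the Dirac limit [11]. Driving and damping open further stability windows [12]. The closest rigorous theorem treats small amplitudes, and its nonlinear part requires a quintic or higher nonlinearity [13]. Other approaches engineer the nonlinearity itself so that it preserves the zero mode [14,15].

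Here we keep the atomic contact interaction, allow any strength and sign, and add a scalar potential that cancels the mean field of the edge state. Potentials proportional to the density are a known way to construct exact solutions [16], but in general such solutions can be unstable. Our central observation is that for the edge state this cancellation makes the Bogoliubov equations triangular, which determines the entire spectrum. We also use the known idea of selecting a zero mode by sublattice-dependent loss [17,18]. Attracting zero modes have previously been studied with saturable gain [19] and in a nonlinear quantum walk [20]. Our results are analytical, and no experiment or simulation is reported.

## Results

*Background*

We set $\hbar=c_{\rm eff}=1$, where $c_{\rm eff}$ is the effective speed of light. The amplitudes $\psi=(\Psi_1,\Psi_2)$ of the momentum components $\pm2\hbar k$ obey

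$$
i\partial_t\psi=\left[-i\sigma_z\partial_z+K(z)\sigma_x+U(z)\right]\psi+g\left[3|\psi|^2-(\psi^\dagger\sigma_z\psi)\sigma_z\right]\psi. \tag{1}
$$

This is equation (6) of ref. 3 with an added scalar potential $U$. The norm $N=\|\psi\|^2$ is the atom number in units of the design value that enters $g$.

We call $K$ a *wall* if it is real and Lipschitz continuous, and $\pm K(z)$ is bounded below by a positive constant for large $\pm z$. The experiment used $K=az$.

Write $\psi=u\,(1,-i)/\sqrt2+v\,(-i,1)/\sqrt2$ and $A=\partial_z+K$. Equation (1) becomes

$$
\begin{aligned}
i\dot u&=A^\dagger v+(U+3g\rho)u+igjv,\\
i\dot v&=Au+(U+3g\rho)v-igju-i\Gamma v,
\end{aligned}\tag{2}
$$

with density $\rho=|u|^2+|v|^2$ and current $j=2\,{\rm Im}(\bar uv)$. We have included a loss rate $\Gamma$ for later use, and set $\Gamma=0$ until then. From now on $\psi$ denotes the pair $(u,v)$.

The Dirac Hamiltonian $D=\begin{pmatrix}0&A^\dagger\\A&0\end{pmatrix}$ has a single zero mode $e=(h,0)$, where

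$$
h(z)\propto\exp\Big(-\int_0^zK\Big),\qquad \int h^2=1 .
$$

For $K=az$ its other levels are $\pm\sqrt n\,\omega_0$, with $\omega_0=\sqrt{2a}$. Throughout we choose

$$
U(z)=-3g\,h(z)^2. \tag{3}
$$

*An exact edge state and its spectrum*

**Result 1.** *For every wall and every real $g$, the state $e$ is a stationary solution of equation (2). Its Bogoliubov frequency spectrum equals the spectrum of $D$. For $g\ge0$, an ideal Bragg pulse produces $e$ exactly from the ground state of an explicit trap.*

Stationarity follows from $Ah=0$, $j=0$ and equation (3). To find the spectrum, put $u=h+x_1+iy_1$ and $v=x_2+iy_2$, and group the real perturbations as

$$
\mathbf p=(x_1,y_2),\qquad \mathbf s=(-y_1,x_2).
$$

To first order (see Methods),

$$
\dot{\mathbf p}=M\mathbf p,\qquad \dot{\mathbf s}=M\mathbf s+B\mathbf p,\qquad
M=\begin{pmatrix}0&A^\dagger\\-A&0\end{pmatrix},\quad
B=2gh^2\begin{pmatrix}3&0\\0&-1\end{pmatrix}. \tag{4}
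$$

The operator $M$ is unitarily equivalent to $iD$. The vector $\mathbf p$ describes changes of density and current, and it evolves as if there were no interactions. These changes drive the phases $\mathbf s$, but the phases do not act back. The feedback needed for exponential growth is therefore absent.

In particular, the gap and the ladder $\sqrt n\,\omega_0$ are exact at every $g$. The density change $2hx_1$, which is the quantity seen in a real-space image, is independent of $g$ to first order in the perturbation. The phases can grow at most linearly in time. For $K=az$ and $g\neq0$ they do grow, because confined excitations cross the condensate repeatedly. The next two results remove this growth in two different ways.

*Stability in a closed system*

The first way is to let excitations escape. We call a wall *saturated* if, for some $L$,

$$
K(z)=\pm K_\infty\ \text{ for }\pm z\ge L,\qquad q:=K^2+K'-K_\infty^2\ge0. \tag{5}
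$$

An example is the chirp $K=az$ held constant beyond $|z|=L$, with $aL^2\le1$. Let $w(z)=1/(1+z^2)$.

**Result 2.** *Fix a saturated wall and any real $g$.*

*(i) Up to a global phase, every solution of equation (4) that leaves the atom number unchanged is bounded in $H^1$ for all $t\geq 0$ by $C_K(1+|g|)$ times its initial norm. The constant $C_K$ depends only on the wall.*

*(ii) There is an $\varepsilon_1>0$ with the following property. Let $|N-1|\le\varepsilon_1$, and add to $D$ any real symmetric matrix potential with $|\delta V(z)|\le\varepsilon_1w(z)^2$. Then there is a stationary state near $e$ with atom number $N$, and its Bogoliubov frequencies are all real.*

*(iii) There are $c,C>0$ such that, for all small $\varepsilon$, a solution of equation (2) with $\|\psi(0)-e\|_{H^1}\le\varepsilon$ and $|N-1|\le\varepsilon^2$ satisfies*

$$
\min_\theta\|e^{i\theta}\psi(t)-e\|_{H^1}\le C\varepsilon\qquad\text{for }0\le t\le c/\varepsilon^2 .
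$$

Part (ii) shows that the cancellation need not be exact. It covers localized errors in the dimple, in the lattice amplitude and in the lattice phase, including errors that break chiral symmetry. The time in part (iii) should be compared with the time of order $\ln(1/\varepsilon)$ that an exponential instability would allow.

*Convergence with selective loss*

The second way is to remove atoms from the component $v$, which vanishes in the edge state. This works for every wall, including the unsaturated chirp of the experiment. We use the norm $\|\psi\|_X^2=\|\psi\|_{H^1}^2+\|K\psi\|^2$, the projector $Q=1-|e\rangle\langle e|$ and the excess atom number $\nu=N-1$.

**Result 3.** *Fix any wall, any $g\ne0$ and any $\Gamma>0$. There are $c,C>0$ such that every initial state in $X$ with*

$$
0<\nu(0)<c,\qquad \|Q\psi(0)\|_X^2<c\,\nu(0) \tag{6}
$$

*gives a solution of equation (2) for all $t\geq 0$. Up to a phase, it stays within $C(\|Q\psi(0)\|_X+\nu(0))$ of $e$. As $t\to\infty$,*

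$$
\min_\theta\|e^{i\theta}\psi(t)-e\|_X=O(1/t),\qquad \nu(t)\sim\frac1{\beta t}, \tag{7}
$$

*where*

$$
\beta=2\Gamma\|v_*\|^2>0,\qquad v_*(z)=\frac{3g}{h(z)}\int_{-\infty}^z\left(h^4-Ih^2\right),\qquad I=\int h^4 .
$$

A cloud with slightly too many atoms thus sheds both its excitations and its surplus, and the loss switches itself off when the atom number matches the dimple. An initial surplus is necessary, since loss cannot raise $N$. For $K=az$,

$$
\beta=\frac{9}{2\pi}\ln\!\big(8-4\sqrt3\big)\,\Gamma g^2\approx0.10\,\Gamma g^2. \tag{8}
$$

*Experimental scales and other lattices*

For the linear chirp, $h^2$ is a Gaussian of rms width $\Delta z=c_{\rm eff}/\omega_0$. Equation (3) then describes a light sheet of waist $2\Delta z$ and depth $3g\hbar\omega_0/\sqrt{2\pi}$. With the parameters of ref. 3 ($\Delta z=11.5\ \mu$m, $\omega_0/2\pi=163$ Hz, $g=0.5$), the waist is 23 μm and the depth is about 5 nK. The depth, which equals the peak mean-field energy, exceeds the gap once $g>0.84$. Condition (5) holds if the chirp saturates at $L\le\sqrt2\,\Delta z\approx16\ \mu$m.

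The mechanism also applies to deep lattices. Let $A$ be any bounded real hopping operator between two sublattices, with a real normalized zero mode $Ah=0$. Take on-site terms $g|u|^2u$ and $g|v|^2v$, and the potential $-gh^2$ on the first sublattice. Linearization again gives equation (4), now with $B=2gh^2\,{\rm diag}(1,0)$. The Bogoliubov spectrum is therefore independent of $g$ in any dimension, even with disordered hopping. For the semi-infinite SSH chain this gives a spectrally stable edge state at every hopping ratio in the topological phase and at every atom number.

## Discussion

In summary, the mean-field instability found in ref. 3 can be removed without weakening the interaction. A single dimple makes the profile and excitation spectrum of the edge state independent of $g$. Saturating the chirp makes this stability robust, and selective loss makes the state attract an open set of initial conditions.

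The results concern the one-dimensional mean-field equation (1) and its lattice analogue. Applying equation (1) requires frozen transverse motion, and hence tighter transverse confinement than in ref. 3. It also requires a mean-field energy well below the Bragg energy, which is about $2\pi\hbar\times15$ kHz there. Band curvature, spontaneous pair emission and the photon scattering that limited the observed lifetime are not included. The tolerances in Results 2 and 3 depend on $g$, and we have not evaluated them numerically. We treat selective loss as a model term without analysing an implementation. Without loss, nonlinear stability beyond times of order $\varepsilon^{-2}$ is not established here.

A direct test would be to displace the edge condensate slightly and tune $g$ with a Feshbach resonance while scaling the dimple. Equation (4) predicts that the density oscillates at the same frequency $\omega_0$ throughout.

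## Methods

*Preliminaries*

Constants $C$ may depend on $K$, $g$ and $\Gamma$, but not on time or on the solution. Integration by parts gives

$$
\|Au\|^2=\int|u'|^2+(K^2-K')|u|^2,\qquad \|A^\dagger v\|^2=\int|v'|^2+(K^2+K')|v|^2 .
$$

Since $K'$ is bounded, the graph norm of $D$ is equivalent to the $X$ norm, and $X$ is the domain on which $D$ is self-adjoint. For bounded $K$, $X=H^1$.

The operator

$$
(Sf)(z)=\int_0^z e^{-\int_y^zK}f(y)\,dy
$$

has a kernel bounded by $Ce^{-|z-y|/C}$ and satisfies $AS=1$. Hence $A$ is onto, its kernel is spanned by $h$, and $A^\dagger$ is bounded below with range $h^\perp$. All nonzero spectrum of $D$ therefore satisfies $|E|\ge\Delta$ for some $\Delta>0$.

Write equation (2) as $i\dot\psi=(D-i\Gamma P)\psi+F(\psi)$, with $P={\rm diag}(0,1)$ and with $F$ containing $U$ and the cubic terms. Because $H^1\subset L^\infty$, $F$ is a polynomial map of $X$ into itself. The usual contraction argument gives a unique solution, which continues as long as its $X$ norm stays bounded. Moreover,

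$$
\dot\nu=-2\Gamma\|v\|^2. \tag{9}
$$

*Linearization and loading (Result 1)*

To first order, $U+3g\rho=6ghx_1$ and $j=2hy_2$. The real and imaginary parts of equation (2) are then

$$
\begin{aligned}
\dot x_1&=A^\dagger y_2, & \dot y_1&=-A^\dagger x_2-6gh^2x_1,\\
\dot y_2&=-Ax_1-\Gamma y_2, & \dot x_2&=Ay_1-2gh^2y_2-\Gamma x_2 .
\end{aligned}
$$

This is equation (4), with $M$ replaced by $M_\Gamma=M-\Gamma P$.

Set $\Gamma=0$ and call the generator $\mathcal B_0$. We have ${\rm diag}(1,-i)\,M\,{\rm diag}(1,i)=iD$. If $\lambda$ is outside the spectrum of $M$, then $\mathcal B_0-\lambda$ is inverted by solving first for $\mathbf p$ and then for $\mathbf s$. If $\lambda$ is in the spectrum of the skew-adjoint operator $M$, it has approximate eigenvectors $\mathbf s_i$, and $(0,\mathbf s_i)$ are approximate eigenvectors of $\mathcal B_0$. The two spectra therefore coincide. Also,

$$
\|\mathbf p(t)\|=\|\mathbf p(0)\|,\qquad \|\mathbf s(t)\|\le\|\mathbf s(0)\|+t\,\|B\|\,\|\mathbf p(0)\| .
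$$

For $K=az$, let $h_n$ be the oscillator eigenfunctions, with $h_0=h$. The eigenvector $(h_1,ih_0)/\sqrt2$ of $M$ gives $B$ the expectation value $g(3\int h^2h_1^2-I)=gI/2$. The forcing of $\mathbf s$ is thus resonant, and linear growth does occur.

Before the Bragg pulse the gas has one component $\phi$, with coupling $2g$, as follows from equation (1) with $\Psi_2=0$. For atomic mass $m$, choose the trap $V_0=(K^2-K')/2m-2gh^2$. For the linear chirp this is a harmonic trap plus two thirds of the final dimple. The energy is

$$
\int\frac{|\phi'|^2}{2m}+V_0|\phi|^2+g|\phi|^4=\frac{\|A\phi\|^2}{2m}+g\int\left(|\phi|^2-h^2\right)^2-gI .
$$

For $g\ge0$ its only normalized minimizer is $h$, up to a phase. The ideal pulse of ref. 3 with relative phase $\pi/2$ maps $\phi$ to $(u,v)=(\phi,0)$. Switching from $V_0$ to the lattice and the dimple (3) at that moment produces $e$.

*Resolvent of a saturated wall*

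We show that $wQ(D-\zeta)^{-1}w$ is bounded and uniformly continuous in operator norm on each of the half-planes $\pm{\rm Im}\,\zeta>0$. The argument uses standard Jost solutions [21].

We have $AA^\dagger=-\partial_z^2+K_\infty^2+q$, so $D$ has no nonzero spectrum in $|\zeta|<K_\infty$. The operator $Q(D-\zeta)^{-1}$ is analytic there, and it suffices to treat $(D-\zeta)^{-1}$ for $|\zeta|\ge K_\infty/2$. The function $q$ is supported in $[-L,L]$. It is not identically zero, since the solution of $K'=K_\infty^2-K^2$ with $K(-L)=-K_\infty$ is constant.

Let $\kappa^2=\zeta^2-K_\infty^2$ with ${\rm Im}\,\kappa\ge0$. Let $\phi_\pm$ solve $-\phi''+q\phi=\kappa^2\phi$, with $\phi_\pm=e^{\pm i\kappa z}$ for $\pm z\ge L$. The spinors $\Phi_\pm=(A^\dagger\phi_\pm,\zeta\phi_\pm)$ solve $D\Phi=\zeta\Phi$. The resolvent kernel for $z>z'$ is

$$
G(z,z')=\frac{\Phi_+(z)\Phi_-(z')^T}{\zeta W},\qquad W=\phi_+\phi_-'-\phi_+'\phi_- ,
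$$

with the labels $\pm$ exchanged in the numerator for $z<z'$.

The Wronskian $W$ never vanishes. If it did, $\phi=\phi_+$ would be proportional to $\phi_-$, and integration by parts would give

$$
\int_{-L}^L\left(|\phi'|^2+q|\phi|^2\right)-i\kappa\left(|\phi(L)|^2+|\phi(-L)|^2\right)=\kappa^2\int_{-L}^L|\phi|^2 .
$$

For ${\rm Re}\,\kappa\ne0$, the imaginary part of this identity forces $\phi(L)=0$, which is false. For purely imaginary $\kappa$, including $\kappa=0$, the left side is positive and the right side is not.

The function $\chi_+=e^{-i\kappa z}\phi_+$ obeys

$$
\chi_+(z)=1+\int_z^\infty\frac{e^{2i\kappa(y-z)}-1}{2i\kappa}\,q(y)\chi_+(y)\,dy ,
$$

and $\chi_-=e^{i\kappa z}\phi_-$ obeys the mirror equation. The fraction is bounded by $\min(y-z,1/|\kappa|)$. Iteration shows that $\chi_\pm$ and $\chi_\pm'$ are continuous in $\kappa$, with $|\chi_\pm|\le C(1+|z|)$ and $|\chi_\pm'|\le C$. For large $|\kappa|$ it gives $\chi_\pm=1+O(1/|\kappa|)$ and $W=-2i\kappa+O(1)$.

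It follows that $|G|\le C(1+|z|)(1+|z'|)$, and that $G$ extends continuously to the real axis from either side. For large $|\zeta|$,

$$
G=e^{i\kappa|z-z'|}\left[G_0+O(1/|\zeta|)\right],
$$

where the matrix $G_0$ depends only on the half-plane and on the sign of $z-z'$. Thus $G$ is uniformly continuous in $\zeta$ for bounded $z,z'$. Since $(1+|z|)w\in L^2$, the remaining region contributes uniformly little to the Hilbert-Schmidt norm of $wGw$. This proves the claim.

*Bounded linear evolution (Result 2(i))*

We use Kato's smoothing theorem [22]. If $H$ is self-adjoint, $Y$ is bounded and $\sup_{{\rm Im}\,\zeta\ne0}\|Y(H-\zeta)^{-1}Y^\dagger\|<\infty$, then $\int\|Ye^{-itH}f\|^2dt\le C\|f\|^2$. We take $H=D$ and $Y=wQ$.

Consider $\dot y=My+Q(f_1+wf_2)$ with $y(0)=Qy(0)$. Unitarity and the smoothing estimate control the contributions of $y(0)$ and $f_1$ to $\|y\|_{L^\infty_tL^2}+\|wy\|_{L^2_tL^2}$. The contribution of $f_2$ to the first norm is controlled by the dual estimate. Its contribution to the second is controlled by the resolvent bound and Plancherel's theorem in time.

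Applying the same estimates to $My$ upgrades $L^2$ to $H^1$. On any interval $[0,T]$, with constants independent of $T$,

$$
\|y\|_T:=\|y\|_{L^\infty_tH^1}+\|wy\|_{L^2_tH^1}\le C_K\left(\|y(0)\|_{H^1}+\|f_1\|_{L^1_tH^1}+\|f_2\|_{L^2_tH^1}\right).
$$

On perturbations $\eta$ orthogonal to $e$, define the real-linear operator

$$
\mathcal L(\mathbf p,\mathbf s)=(M_\Gamma\mathbf p,\ M_\Gamma\mathbf s+QB\mathbf p).
$$

For $\Gamma=0$, apply the last estimate first to $\mathbf p$ and then to $\mathbf s$, writing $B\mathbf p=w(B/w^2)(w\mathbf p)$. The matrix $B/w^2$ and its derivative are bounded by a constant times $|g|$, because $h$ decays exponentially. Enlarging $C_K$, solutions of $\dot\eta=\mathcal L\eta+Q(f_1+wf_2)$ therefore obey

$$
\|\eta\|_T\le C_K(1+|g|)\left(\|\eta(0)\|_{H^1}+\|f_1\|_{L^1_tH^1}+\|f_2\|_{L^2_tH^1}\right). \tag{10}
$$

A perturbation leaves the atom number unchanged to first order exactly when $\mathbf p\perp e$. The component of $\mathbf s$ along $e$ is the global phase. Equation (10) with $f_1=f_2=0$ proves part (i).

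*Perturbed edge states (Result 2(ii))*

A real stationary state $\varphi$ with chemical potential $\mu$ solves

$$
(D+\delta V+U+3g|\varphi|^2-\mu)\varphi=0,\qquad \|\varphi\|^2=N .
$$

Regard the left sides as a map from $wH^1\times\mathbb R$ to $wL^2\times\mathbb R$. At $\delta V=0$, its derivative at $(e,0)$ is

$$
(\xi_1,\xi_2,\mu)\mapsto\left(A^\dagger\xi_2+6gh^2\xi_1-\mu h,\ \ A\xi_1,\ \ 2\langle h,\xi_1\rangle\right).
$$

The last two entries determine $\xi_1$. The first then determines $\mu$ and $\xi_2$, since $A^\dagger$ has range $h^\perp$. The inverse is bounded, because $S$ and $S^\dagger$ have exponentially decaying kernels and so act on $wL^2$. The implicit function theorem gives a solution, smooth in $N$, with $|\mu|\le C\varepsilon_1$ and $|\varphi-e|\le C\varepsilon_1w$.

The Bogoliubov generator of this state is $\mathcal B=\mathcal M_\mu+\mathcal V_0+\mathcal V_1$. Here $\mathcal M_\mu$ generates $i\dot\eta=(D-\mu)\eta$, $\mathcal V_0(\mathbf p,\mathbf s)=(0,B\mathbf p)$, and $|\mathcal V_1|\le C\varepsilon_1w^2$. After complexification, a constant unitary matrix transforms $\mathcal M_\mu$ into ${\rm diag}(-i(D-\mu),\,i(D-\mu))$.

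For ${\rm Re}\,\lambda\ne0$, the operator $\mathcal B-\lambda$ is invertible if $1+\mathcal T$ is, where

$$
\mathcal T=\frac{\mathcal V_0+\mathcal V_1}{w^2}\;w(\mathcal M_\mu-\lambda)^{-1}w .
$$

The unperturbed operator $\mathcal T_0$ is strictly triangular, so $(1+\mathcal T_0)^{-1}=1-\mathcal T_0$ however large $g$ is. By the resolvent bound, this inverse is uniformly bounded for $|\lambda|\ge K_\infty/2$. By uniform continuity, $\|\mathcal T-\mathcal T_0\|\to0$ uniformly on the same set as $\varepsilon_1\to0$. Hence, for small $\varepsilon_1$, all spectrum with $|\lambda|\ge K_\infty/2$ is purely imaginary.

In the disc $|\lambda|<3K_\infty/4$, the spectral projection of $\mathcal B_0$ is triangular with two diagonal blocks of rank one, so it has rank two. This rank is unchanged by the small bounded perturbation $\mathcal B-\mathcal B_0$. Phase invariance and differentiation with respect to $N$ give

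$$
\mathcal B(i\varphi)=0,\qquad \mathcal B\,\partial_N\varphi=-(\partial_N\mu)\,i\varphi .
$$

These two independent vectors exhaust the rank, so zero is the only spectral point in the disc. All frequencies $i\lambda$ are therefore real.

*Separating the condensate*

Near $e$, write $\psi=e^{-i\theta}(re+\eta)$ with $r>0$ and $\langle e,\eta\rangle=0$. Then $r^2=1+\nu-\|\eta\|^2$. Projecting equation (2) along $e$ and orthogonally to it gives

$$
r\dot\theta={\rm Re}\langle e,F(re+\eta)\rangle,\qquad i\dot\eta=(D-i\Gamma P)\eta+QF(re+\eta)-\dot\theta\eta .
$$

Now $F(e)=0$, $F'(e)e=6gh^2e$ and $r-1=\nu/2+O(\nu^2+\|\eta\|^2)$. Expanding the cubic polynomial $F$ yields

$$
\dot\eta=\mathcal L\eta+\nu f+QR+i\dot\theta\eta,\qquad f=-3igQ(h^2e), \tag{11}
$$

$$
|\dot\theta|\le C\left(|\nu|+\|w\eta\|+\|\eta\|_X^2\right).
$$

The remainder splits as $R=R_1+wR_2$. The part $R_1$ is the term cubic in $\eta$ alone, and every other term contains a factor $h$. For small $\nu$ and $\eta$,

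$$
\|R_1\|_X\le C\|\eta\|_X^3,\qquad \|R_2\|_X\le C\left(\nu^2+\|\eta\|_X^2\right). \tag{12}
$$

*Nonlinear lifetime (Result 2(iii))*

Here $\nu$ is conserved and $|\nu|\le\varepsilon^2$. Choose $C_0$ so that the initial-data term on the right of equation (10) is at most $C_0\varepsilon$. Suppose that $\|\eta\|_T\le2C_0\varepsilon$ for some $T\le c/\varepsilon^2$.

We insert equation (11) into equation (10). The localized terms $\nu f$ and $wR_2$ contribute at most $C\varepsilon^2\sqrt T$. The term $R_1$ contributes at most $C\varepsilon^3T$. By the Cauchy-Schwarz inequality in time, $\dot\theta\eta$ contributes at most $C\varepsilon(\varepsilon\sqrt T+\varepsilon^2T)$. Therefore

$$
\|\eta\|_T\le C_0\varepsilon+C(\sqrt c+c)\,\varepsilon .
$$

For small $c$ this is below $\tfrac32C_0\varepsilon$. By continuity the bound holds up to $T=c/\varepsilon^2$. Since $|r-1|\le C\varepsilon^2$, part (iii) follows.

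*Relaxation with loss (Result 3)*

By the polar decomposition of $A$ and the spectral theorem, $M_\Gamma$ acts on $e^\perp$ as the family of damped oscillators

$$
\dot p_1=Ep_2,\qquad \dot p_2=-Ep_1-\Gamma p_2,\qquad E\ge\Delta .
$$

The quantity $J=p_1^2+p_2^2+2\tau p_1p_2/E$ obeys

$$
\dot J\le-\tau p_1^2-\left(2\Gamma-2\tau-\tau\Gamma^2/\Delta^2\right)p_2^2 .
$$

For small $\tau>0$, $J$ is comparable to $p_1^2+p_2^2$ and decays exponentially, uniformly in $E$. Weighting by $1+E^2$ gives $\|e^{tM_\Gamma}Q\|_{X\to X}\le Ce^{-2\gamma t}$, with $\gamma>0$ independent of $g$. The triangular form of $\mathcal L$ then gives

$$
\|e^{t\mathcal L}\|_{X\to X}\le C(1+t)e^{-2\gamma t}\le Ce^{-\gamma t}. \tag{13}
$$

Put $\varepsilon=\|\eta(0)\|_X$, $\nu_0=\nu(0)$ and $\ell(t)=\varepsilon e^{-\gamma t/4}+\nu(t)$. For a small $\delta$ fixed below, consider the maximal time interval on which

$$
\nu>0,\qquad |\dot\nu|<\gamma\nu/4,\qquad \|\eta\|_X<\delta .
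$$

By equations (6) and (9), this interval is nonempty for small $c$. On it we have $\nu_0e^{-\gamma t/4}\le\nu\le\nu_0$, and $\ell(t')\le\ell(t)e^{\gamma(t-t')/4}$ for $t'\le t$. Equations (11)–(13) give

$$
\|\eta(t)\|_X\le C\varepsilon e^{-\gamma t}+C\int_0^te^{-\gamma(t-t')}\left(\nu+\delta\|\eta\|_X\right)dt' .
$$

On any compact subinterval starting at $t=0$, the quantity $Z=\sup\|\eta\|_X/\ell$ thus satisfies $Z\le C+C\delta Z$. Fixing $\delta$ small gives $\|\eta\|_X\le C_1\ell$. Equation (9) now implies

$$
\frac{|\dot\nu|}{\nu}\le4\Gamma C_1^2\left(\frac{\varepsilon^2e^{-\gamma t/2}}{\nu}+\nu\right)\le4\Gamma C_1^2\left(\frac{\varepsilon^2}{\nu_0}+\nu_0\right)\le8\Gamma C_1^2c .
$$

For small $c$ the right side is at most $\gamma/8$, and $\|\eta\|_X\le2C_1c<\delta/2$. None of the three conditions can fail, so the interval is $[0,\infty)$. This proves global existence and the uniform bound. It also gives $\nu\ge\nu_0e^{-\gamma t/8}$, and hence $\ell/\nu\to1$.

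To obtain the asymptotics, let $\eta_*=-\mathcal L^{-1}f$, which lies in $X$ by equation (13). The source $f$ has $\mathbf p=0$ and $\mathbf s=(3g(h^3-Ih),0)$. The lower component $v_*$ of $\eta_*$ therefore solves

$$
A^\dagger v_*=-3g(h^3-Ih).
$$

Since $A^\dagger v=-(hv)'/h$, this is the function stated in Result 3. It is nonzero because $h$ is not constant.

The difference $\xi=\eta-\nu\eta_*$ obeys $\dot\xi=\mathcal L\xi+O(\ell^2)$ in $X$. Equation (13) and the bound on $\ell(t')/\ell(t)$ give $\|\xi\|_X\le C(e^{-\gamma t}+\ell^2)$, which is at most $C\nu^2$ at late times. Substituting into equation (9),

$$
\dot\nu=-\beta\nu^2\,[1+O(\nu)] .
$$

As $\nu<c$ is small, it follows that $\nu\to0$ and $d(1/\nu)/dt\to\beta$. Together with $\|\eta\|_X+|r-1|\le C\ell$, this proves equation (7).

For $K=az$ we have $A^\dagger h_{n-1}=\sqrt n\,\omega_0h_n$ and $I^2=\omega_0^2/4\pi$. The overlap $\langle h_n,h^3\rangle$ vanishes for odd $n$, and Gaussian integration gives $\langle h_{2l},h^3\rangle^2=I^2\binom{2l}{l}16^{-l}$. Hence

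$$
\|v_*\|^2=\frac{9g^2}{8\pi}\sum_{l\ge1}\binom{2l}{l}\frac{16^{-l}}{l}=\frac{9g^2}{4\pi}\ln\!\big(8-4\sqrt3\big),
$$

which yields equation (8).
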